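\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{re}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\numberwithin{equation}{section}

\title[A short proof of the complex Whitney theorem]{A short proof of the Whitney theorem for complex polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farnik, Jelonek and Ruas on the critical curve, the cusps and the nodes of a generic polynomial mapping $X\to\C^2$ of bidegree $(d_1,d_2)$. One argument covers the plane, the complex sphere and every surface in $\C^3$ whose projective closure is smooth and transversal to the plane at infinity.
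\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Whitney \cite{wh}, folds and cusps are the only singularities of a generic smooth mapping between real surfaces. For complex polynomial mappings of bounded degree one can ask whether the same holds, and one can also ask how many singularities there are. Let $X\subset\C^N$ be a smooth affine surface and let $d_1,d_2\ge1$. We write $\Omega_X(d_1,d_2)$ for the vector space of mappings $F=(f,g)\colon X\to\C^2$ given by polynomials of degrees at most $d_1$ and $d_2$. The critical set of $F$ is denoted by $C(F)$, and $\Delta(F)=F(C(F))$ is the discriminant.

Farnik, Jelonek and Ruas \cite{fjr} proved that a generic $F\in\Omega_X(d_1,d_2)$ has only folds and cusps, and that the singular points of $\Delta(F)$ are cusps and nodes. For the plane and for the complex sphere they found the topological type of $C(F)$, the number $c(F)$ of cusps and the number $d(F)$ of nodes (\cite{fjr}, Theorems 3.10, 4.8, 5.6 and 6.5). The purpose of this note is to prove all these statements, for all $d_1,d_2$, in a simpler way. They are Theorems \ref{plane} and \ref{sphere} below.

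In \cite{fjr} the types of singularities come from Mather's transversality theorem for generic projections. The cusps are counted by intersecting $C(F)$ with a curve defined by second derivatives and discarding the extraneous points. The nodes are counted by computing the delta invariants and the mutual intersection numbers of the branches of $\Delta(F)$ at infinity. The genericity conditions are checked on the coefficients of $F$, once for the plane and once for the sphere.

Here the genericity conditions are obtained by differentiating along a line $F+\tau G$. The two numbers then follow from two linear relations:
\begin{align*}
c(F)&=\deg F-\chi(X)-\chi(C(F)),\\
2c(F)+2d(F)&=\chi(\ov{C(F)})+n\bigl(nd_1d_2-d_1-d_2-\gcd(d_1,d_2)\bigr),
\end{align*}
where $\deg F$ is the number of points in a general fiber and $n$ is the number of points of $C(F)$ at infinity. The first relation counts the points in the fibers of $F$. The second counts the zeros and poles of one differential form on $\ov{C(F)}$. From singularity theory we use only Whitney's local criterion for a fold and a cusp. The other tools are textbook facts, chiefly generic smoothness, the theorems of Bertini and B\'ezout, and adjunction.

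The ingredients have earlier sources. Lemma \ref{key} adapts to our situation the idea behind Mather's theorem \cite{mather}, that a certain space of first order deformations is a module; see also Beheshti and Eisenbud \cite{be} and, for linear perturbations, Ichiki \cite{ich}. The Euler characteristic relation is classical for coverings of $\PP^2$ (see Iversen \cite{iv}), and Esterov \cite{est} uses Euler characteristics in related affine problems. The differential form is the classical adjoint form of a plane curve (see \cite{bk}). Closest to our count of nodes is an argument of Farnik and Jelonek (\cite{fj}, proof of Lemma 3.2(7)). For $X=\C^2$ they bound $d(F)$ from above by B\'ezout's theorem, with a correction coming from the same roots of unity as in our Lemma \ref{inford}; for the sharpness of the bound they rely on \cite{fjr}.

Related results are known for other families. El Hilany and Rose \cite{er} treat mappings of the plane with given Newton polygons by means of jet transversality and toric compactifications, under a hypothesis which excludes $d_i=1$. Esterov, Vladimirov and Yuran \cite{evy} treat coordinate projections of general surfaces in $(\C^*)^3$.

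The note is arranged as follows. In Section \ref{general} we determine the singularities of a generic mapping of any smooth affine surface. Section \ref{critical} deals with the critical curve and the cusps, and Section \ref{discr} with the nodes. In Section \ref{final} we specialize to the plane and the sphere.

\section{General polynomial mappings}\label{general}

In this section $X\subset\C^N$ is any smooth affine surface, $\ov X$ is its projective closure and $\Gamma=\ov X\setminus X$. Put $\Omega=\Omega_X(d_1,d_2)$. A property holds for a \emph{generic} $F$ if it holds on a non-empty Zariski open subset of $\Omega$. We denote by $f_0,g_0$ the homogeneous parts of $f,g$ of degrees $d_1,d_2$. Their restrictions to $\Gamma$ depend only on $F$.

The first lemma says that a configuration which occurs for a generic mapping survives when the mapping is moved in any direction.

\begin{lem}\label{lift}
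Let $W$ be an algebraic variety, possibly singular or reducible, and let $\pi\colon W\to\Omega$ be a morphism. For a generic $F$, every $\xi\in\pi^{-1}(F)$ and every $G\in\Omega$ there is a germ of a holomorphic curve $\tau\mapsto\xi_\tau\in W$ with $\xi_0=\xi$ and $\pi(\xi_\tau)=F+\tau G$.
\end{lem}

\begin{proof}
Divide $W$ into finitely many smooth locally closed subvarieties. By generic smoothness (\cite{har}, III.10.7) there is a non-empty Zariski open $U\subset\Omega$ such that the restriction of $\pi$ to each of them is a submersion at all points lying over $U$. A submersion has a local holomorphic section through every point.
\end{proof}

\begin{defi}
A holomorphic mapping of surfaces has a \emph{fold}, respectively a \emph{cusp}, at a point if in suitable local coordinates of the source and the target it is $(x,y^2)$, respectively $(x,y^3+xy)$.
\end{defi}

Suppose that $F=(f,g)$ has rank one at $p$. After exchanging the coordinates of the target if necessary, we have $d_pf\ne0$. Choose holomorphic coordinates $(x,y)$ centered at $p$ with $f=f(p)+x$, and put
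$$\mu(p)=\ord_{s=0}\,g_y(0,s)\ge1.$$
We use the following standard criterion (\cite{wh}; for the holomorphic cusp see also \cite{fj}, proof of Theorem 2.9).

\begin{theo}[Whitney]\label{whit}
If $\mu(p)=1$, then $F$ has a fold at $p$. If $\mu(p)=2$ and $g_{xy}(0,0)\ne0$, then $F$ has a cusp at $p$.
\end{theo}

Now let $p_1,\dots,p_r$ be distinct points of one fiber at which $F$ has rank one, and let $m_i$ be integers with $1\le m_i\le\mu(p_i)$. Choose coordinates as above at each $p_i$ and let $\gamma_i(s)=(0,s)$. Restriction to the curves $\gamma_i$ gives a ring homomorphism
$$\C[X]\to A:=\prod_{i=1}^r\C[s]/(s^{m_i}).$$
It is surjective, because a polynomial can have arbitrary jets at finitely many points. Define a $\C[X]$-linear mapping $\rho=(\rho_1,\dots,\rho_r)\colon\C[X]^2\to A$ by
$$\rho_i(G_1,G_2)=(G_2-g_xG_1)\circ\gamma_i \mod s^{m_i}.$$
If the coordinates of the target were exchanged at $p_i$, then $G_1$ and $G_2$ are exchanged in $\rho_i$ too. In either case, for a constant $v\in\C^2$,
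\begin{equation}\label{ker}
\rho_i(v)\text{ vanishes at }s=0\iff v\in\im d_{p_i}F.
\end{equation}

\begin{lem}\label{key}
Let $F$ be generic. For all $p_i,m_i$ as above with $\sum m_i\le3$, the restriction of $\rho$ to the constants $\C^2$ is onto $A$.
\end{lem}

\begin{proof}
There are finitely many possible sequences $(m_i)$, so we may fix one. Let $W$ be the algebraic set of tuples $(H,b,\sigma_1,\dots,\sigma_r)$, where $H\in\Omega$, $b\in\C^2$ and $\sigma_i$ is the $m_i$-jet of a curve $(\C,0)\to X$ with $H\circ\sigma_i\equiv b \bmod s^{m_i+1}$. Since $m_i\le\mu(p_i)$, it contains $(F,F(p_1),\gamma_1,\dots,\gamma_r)$. For $G\in\Omega$, Lemma \ref{lift} gives a deformation of this tuple with
$$(F+\tau G)\circ\gamma_{i,\tau}\equiv b_\tau \mod s^{m_i+1}.$$
Differentiating at $\tau=0$ in the coordinates chosen at $p_i$, we get along $\gamma_i$
$$G+\begin{pmatrix}1&0\\ g_x&g_y\end{pmatrix}\dot\gamma_i\equiv\dot b \mod s^{m_i+1}.$$
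Multiply on the left by the row $(-g_x,1)$. The matrix becomes $(0,g_y)$, which vanishes modulo $s^{m_i}$. Hence $\rho(G)=\rho(\dot b)$, and so $V:=\rho(\C^2)$ equals $\rho(\Omega)$.

If $\ell$ is a linear function and $v\in\C^2$, then $\ell v\in\Omega$, so $\ell\rho(v)=\rho(\ell v)\in V$. Linear functions generate $\C[X]$, therefore $V$ is an ideal of $A$. By \eqref{ker}, $\rho(v)$ is a unit if $v$ lies on none of the lines $\im d_{p_i}F$. Thus $V=A$.
\end{proof}

\begin{theo}\label{stable}
A generic $F\in\Omega$ is proper, and the critical points over any $b\in\Delta(F)$ are
\begin{enumerate}
\item one fold, and then $\Delta(F)$ is smooth at $b$; or
\item one cusp, and then $\Delta(F)$ has an ordinary cusp at $b$; or
\item two folds, and then $\Delta(F)$ has a node at $b$.
\end{enumerate}
The divisor of $df\wedge dg$ on $X$ is smooth and reduced.
\end{theo}

\begin{proof}
Generic forms $f_0,g_0$ have no common zero on the curve $\Gamma$, so $F$ is proper. For a fixed $p$ the equation $d_pF=0$ imposes four independent linear conditions on $F$. Since $\dim X=2$, a generic $F$ has rank at least one everywhere.

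The sum of the numbers $\mu(p)$ over the critical points of a fiber is at most $2$. Otherwise we could choose $p_i,m_i$ with $\sum m_i=3$, and Lemma \ref{key} would give a linear surjection $\C^2\to\C^3$. A point with $\mu=1$ is a fold. At a point with $\mu=2$ the lemma says that $1$ and $g_x(0,s)$ span $\C[s]/(s^2)$, so $g_{xy}(0,0)\ne0$ and the point is a cusp. If the fiber contains two folds $p_1,p_2$, then $\rho\colon\C^2\to\C\times\C$ is bijective, and the lines $\im d_{p_i}F$ are distinct by \eqref{ker}.

The rest is read off the normal forms. Their Jacobians are $2y$ and $3y^2+x$. The critical curve of a fold $p$ is mapped isomorphically onto a smooth curve tangent to $\im d_pF$, and that of a cusp is mapped by $y\mapsto(-3y^2,-2y^3)$. By properness these images make up the whole germ of $\Delta(F)$ at $b$.
\end{proof}

\section{The critical curve}\label{critical}

From now on $X\subset\C^3$, and $\ov X\subset\PP^3$ is a smooth surface of degree $k$ transversal to the plane at infinity. Then $\Gamma$ is a smooth plane curve, $\Gamma^2=k$ and $K_{\ov X}\sim(k-4)\Gamma$. Put
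$$D=d_1+d_2+k-3,\qquad n=kD,\qquad e=\gcd(d_1,d_2).$$
If $D=0$, then $k=d_1=d_2=1$ and a generic $F$ is an affine isomorphism. In this section and the next we assume that $D>0$.

Near $P\in\Gamma$ we use coordinates $(s,w)$ on $\ov X$ with $w=1/\ell$, where $\ell$ is a linear form and $\ell(P)\ne0$. Then $\Gamma=\{w=0\}$, $f=w^{-d_1}\bar f$ and $g=w^{-d_2}\bar g$, where $\bar f,\bar g$ are holomorphic and restrict to $f_0/\ell^{d_1}$ and $g_0/\ell^{d_2}$ on $\Gamma$. The behavior of $F$ at infinity is governed by the rational function
$$\psi=g^{d_1}/f^{d_2}=\bar g^{d_1}/\bar f^{d_2}$$
on $\ov X$. It is holomorphic and non-zero at the points of $\Gamma_F:=\Gamma\setminus\{f_0g_0=0\}$.

\begin{lem}\label{morse}
For a generic $F$:
\begin{enumerate}
\item the zeros of $f_0g_0$ on $\Gamma$ are simple;
\item the critical points of $\psi|_{\Gamma_F}$ are non-degenerate;
\item $\psi$ takes distinct values at these points;
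\item as a function on $\ov X$, $\psi$ has no critical point in $\Gamma_F$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Bertini's theorem. For the other parts we apply Lemma \ref{lift} to three varieties: the pairs $(F,P)$ with $P$ critical for $\psi|_{\Gamma_F}$; the triples $(F,P,P')$ with two such points and $\psi(P)=\psi(P')$; and the pairs $(F,P)$ with $P\in\Gamma_F$ and $d_P\psi=0$. We move $F$ along $(f,g+\tau q)$, where $\deg q\le d_2$, and the points move with it along curves $P_\tau,P'_\tau$ in $\Gamma$. A local branch $\lambda_\tau=\log\psi_\tau$ satisfies
$$\partial_\tau\lambda_\tau|_{\tau=0}=d_1\,q/g.$$

If (2) fails at $P$, then differentiating $\partial_s\lambda_\tau(P_\tau)=0$ gives $\partial_s(q/g)(P)=0$. If (3) fails at $P\ne P'$, then differentiating $\lambda_\tau(P_\tau)=\lambda_\tau(P'_\tau)$ gives $(q/g)(P)=(q/g)(P')$. Both equalities are false for $q=\ell_1\ell^{d_2-1}$, where $\ell$ is a general linear form and $\ell_1$ is a general linear form vanishing at $P$. Indeed, $(q/g)|_\Gamma$ then has a simple zero at $P$ and no zero at $P'$.

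If (4) fails at $P$, take $q=\ell^{d_2-1}$. This does not change $\psi|_\Gamma$, so $P_\tau=P$ by (2). Differentiating $d_P\lambda_\tau=0$ gives $d_P(q/g)=0$, which is false because $q/g=w/\bar g$.
\end{proof}

\begin{lem}\label{branches}
For a generic $F$ the closure $\ov C$ of $C(F)$ in $\ov X$ is a smooth curve linearly equivalent to $D\Gamma$. It meets $\Gamma$ transversally in $n$ points $P_1,\dots,P_n$. At $P_i$ it has a local parameter $t$ in which
\begin{equation}\label{exp}
f=t^{-d_1},\qquad g=g_i(t)=\alpha_it^{-d_2}+\beta_it^{1-d_2}+\cdots,
\end{equation}
where $\alpha_i\beta_i\ne0$ and the numbers $\alpha_1^{d_1},\dots,\alpha_n^{d_1}$ are distinct.
\end{lem}

\begin{proof}
Consider the divisor $E=\dv(df\wedge dg)+(d_1+d_2+1)\Gamma$ on $\ov X$. We have $E\sim D\Gamma$, and on $X$ it is the smooth reduced curve $C(F)$. Near a point of $\Gamma$,
$$df\wedge dg=w^{-d_1-d_2-1}\bigl(d_2\bar f_s\bar g-d_1\bar f\bar g_s+O(w)\bigr)\,dw\wedge ds.$$
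Hence $E$ is effective, and by Lemma \ref{morse}(1) it avoids the zeros of $f_0g_0$ on $\Gamma$.

Near a point of $\Gamma_F$ replace the coordinate $w$ by $t=w\bar f^{-1/d_1}$. Then $f=t^{-d_1}$ and $g=t^{-d_2}h(s,t)$, where $h$ is a holomorphic unit with $h^{d_1}=\psi$, and
$$df\wedge dg=-d_1t^{-d_1-d_2-1}h_s\,dt\wedge ds.$$
So $E$ has the equation $h_s=0$, and it meets $\Gamma$ exactly at the critical points $P_i$ of $\psi|_{\Gamma_F}$. By Lemma \ref{morse}(2) we have $h_{ss}(P_i)\ne0$. Thus $E$ is smooth and transversal to $\Gamma$ at $P_i$, with local parameter $t$. It follows that $E=\ov C$ and that the number of the points $P_i$ is $E\cdot\Gamma=n$.

Finally $\alpha_i=h(P_i)\ne0$, and $\beta_i=h_t(P_i)$ because $h_s(P_i)=0$. The numbers $\alpha_i^{d_1}=\psi(P_i)$ are distinct by Lemma \ref{morse}(3), and $\beta_i\ne0$ by Lemma \ref{morse}(4).
\end{proof}

\begin{theo}\label{cusps}
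For a generic $F$ the curve $C(F)$ is a connected Riemann surface of genus $1+\frac12n(D+k-4)$ with $n$ punctures, and
$$c(F)=kd_1d_2-\chi(X)+n(D+k-3).$$
\end{theo}

\begin{proof}
An ample effective divisor on a smooth projective surface is connected (\cite{har}, III.7.9), so $\ov C$ is connected. By adjunction
\begin{equation}\label{adj}
\deg K_{\ov C}=\ov C\cdot(\ov C+K_{\ov X})=n(D+k-4).
\end{equation}
This gives the genus, and also $\chi(C(F))=-n(D+k-3)$.

Since $f_0,g_0$ have no common zero on $\Gamma$, B\'ezout's theorem shows that each fiber of $F$ has $M=kd_1d_2$ points counted with multiplicity. A fold has multiplicity $2$ and a cusp has multiplicity $3$. Write $\Delta=\Delta(F)$. By Theorem \ref{stable}, over $\C^2\setminus\Delta$, $\Delta\setminus\Sing\Delta$ and $\Sing\Delta$ the mapping $F$ is a covering with $M$, $M-1$ and $M-2$ sheets respectively. The Euler characteristic of complex algebraic varieties is additive, so
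$$\chi(X)=M\chi(\C^2)-\chi(\Delta)-c(F)-d(F).$$
The curve $\Delta$ arises from $C(F)$ by gluing $d(F)$ pairs of points, so $\chi(\Delta)=\chi(C(F))-d(F)$. Therefore $c(F)=M-\chi(X)-\chi(C(F))$.
\end{proof}

\section{The discriminant}\label{discr}

Let $F$ be generic. By \eqref{exp} the function $f\colon C(F)\to\C$ is proper of degree $nd_1$. Counting points with multiplicity, put
$$Q(u,v)=\prod_{p\in C(F),\ f(p)=u}\bigl(v-g(p)\bigr).$$
The coefficients of the powers of $v$ are rational functions of $u$ without finite poles, so $Q$ is a polynomial. Its zero set is $\Delta(F)$. It is monic in $v$, and it has simple roots for almost all $u$, because $F|_{C(F)}$ is injective outside a finite set. Hence $Q$ is a reduced equation of $\Delta(F)$. We shall compute the divisor of the non-zero meromorphic form
$$\omega=\frac{df}{Q_v(f,g)}$$
on $\ov C$.

\begin{lem}\label{afford}
The form $\omega$ has a double pole at each cusp of $F$ and a simple pole at each of the two folds over a node. It has no other poles and no zeros on $C(F)$.
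\end{lem}

\begin{proof}
It is the pull-back of the form $\eta=du/Q_v$ on the smooth part of $\Delta(F)$, and $\eta$ is characterized by $\eta\wedge dQ=du\wedge dv$. So a change of the local coordinates $(u,v)$ and of the reduced local equation $Q$ multiplies $\omega$ by a holomorphic unit. By Theorem \ref{stable} it suffices to consider three models, in which $y$ is a local parameter on $C(F)$:
$$
\begin{array}{llll}
\text{smooth point:}& Q=v, & (u,v)=(y,0), & \omega=dy;\\
\text{branch of a node:}& Q=uv, & (u,v)=(y,0), & \omega=dy/y;\\
\text{cusp:}& Q=v^2-u^3, & (u,v)=(y^2,y^3), & \omega=dy/y^2.
\end{array}
$$
The orders are as stated.
\end{proof}

\begin{lem}\label{inford}
At each point $P_i$ the form $\omega$ has order $nd_1d_2-d_1-d_2-e$.
\end{lem}

\begin{proof}
For small $t\neq0$, the points of $C(F)$ at which $f=t^{-d_1}$ are the points with parameter $\zeta t$ near $P_j$, where $1\le j\le n$ and $\zeta^{d_1}=1$. Hence near $P_i$
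$$Q_v(f,g)=\prod_{(j,\zeta)\ne(i,1)}\bigl(g_i(t)-g_j(\zeta t)\bigr).$$
There are $nd_1-1$ factors, and by \eqref{exp} they have the form
$$(\alpha_i-\zeta^{-d_2}\alpha_j)\,t^{-d_2}+(\beta_i-\zeta^{1-d_2}\beta_j)\,t^{1-d_2}+\cdots.$$
Since the numbers $\alpha_j^{d_1}$ are distinct and non-zero, the first coefficient vanishes exactly when $j=i$ and $\zeta^{d_2}=1$. This happens for $e-1$ factors, and in these the second coefficient is $\beta_i(1-\zeta)\ne0$. So $Q_v(f,g)$ has order $-(nd_1-1)d_2+e-1$, while $df$ has order $-d_1-1$.
\end{proof}

\begin{theo}\label{nodes}
For a generic $F$ we have
$$2c(F)+2d(F)=n\,(nd_1d_2-2D-e+1).$$
\end{theo}

\begin{proof}
The orders of $\omega$ add up to $\deg K_{\ov C}$. By Lemmas \ref{afford} and \ref{inford},
\begin{equation}\label{sum}
n(nd_1d_2-d_1-d_2-e)-2c(F)-2d(F)=\deg K_{\ov C}.
\end{equation}
Now use \eqref{adj} and $d_1+d_2=D-k+3$.
\end{proof}

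\begin{re}
The delta invariant of the discriminant at infinity, on which the proof in \cite{fjr} rests, now comes out as a consequence. If $d_1\ge d_2$, then $\deg\Delta(F)=nd_1$ by \eqref{exp}. Comparing \eqref{sum} with the genus formula for plane curves, we see that the delta invariants of the points of $\ov{\Delta(F)}$ at infinity add up to
$$\tfrac12n^2d_1(d_1-d_2)+\tfrac12n(d_2+e-2d_1).$$
For $k=1,2$ these are Theorems 4.5 and 6.2 of \cite{fjr}.
\end{re}

\section{The plane and the complex sphere}\label{final}

It remains to put $k=1$ and $k=2$. As before, $e=\gcd(d_1,d_2)$.

\begin{theo}[Farnik, Jelonek, Ruas]\label{plane}
Let $d_1,d_2\ge1$ and $D=d_1+d_2-2$. For a generic $F\in\Omega_{\C^2}(d_1,d_2)$ every critical point is a fold or a cusp, every singular point of $\Delta(F)$ is a cusp or a node, and
\begin{align*}
c(F)&=d_1^2+d_2^2+3d_1d_2-6d_1-6d_2+7,\\
d(F)&=\tfrac12\left[(d_1d_2-4)(D^2-2)-(e-5)D-6\right].
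\end{align*}
If $D>0$, then $C(F)$ is smooth and connected, of genus $\frac12(D-1)(D-2)$, with $D$ punctures.
\end{theo}

\begin{proof}
For $D=0$ the mapping is an isomorphism and both formulas give $0$. For $D>0$ view $\C^2$ as a plane in $\C^3$, so that $k=1$, $n=D$ and $\chi(X)=1$. Theorems \ref{stable}, \ref{cusps} and \ref{nodes} give the types of the singularities, the topology of $C(F)$ and the equalities
\begin{align*}
c(F)&=d_1d_2-1+D(D-2),\\
2d(F)&=D(Dd_1d_2-2D-e+1)-2c(F)\\
&=(d_1d_2-4)D^2-(e-5)D-2d_1d_2+2.
\end{align*}
These are the stated numbers.
\end{proof}

\begin{theo}[Farnik, Jelonek, Ruas]\label{sphere}
Let $S=\{x^2+y^2+z^2=1\}\subset\C^3$, let $d_1,d_2\ge1$ and $D=d_1+d_2-1$. For a generic $F\in\Omega_S(d_1,d_2)$ every critical point is a fold or a cusp, every singular point of $\Delta(F)$ is a cusp or a node, and
\begin{align*}
c(F)&=2(d_1^2+d_2^2+3d_1d_2-3d_1-3d_2+1),\\
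d(F)&=(2d_1d_2-3)D^2-D(d_1+d_2+e-2)-2(d_1d_2-d_1-d_2).
\end{align*}
The curve $C(F)$ is smooth and connected, of genus $(D-1)^2$, with $2D$ punctures.
\end{theo}

\begin{proof}
Here $\ov S\cong\PP^1\times\PP^1$ is a smooth quadric, and the plane at infinity cuts it transversally in a conic. So $k=2$, $n=2D$ and $\chi(S)=4-2=2$. The same three theorems apply and give
\begin{align*}
c(F)&=2d_1d_2-2+2D(D-1),\\
d(F)&=D(2Dd_1d_2-2D-e+1)-c(F)\\
&=(2d_1d_2-4)D^2-(e-3)D-2d_1d_2+2.
\end{align*}
Since $d_1+d_2=D+1$, these are the stated numbers.
\end{proof}

\end{document}
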